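# Trees of manifolds as boundaries: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Świątkowski identified the visual boundaries of certain nonpositively curved pseudomanifolds as trees of manifolds. We give a short proof of his theorem in its full generality. Branching geodesics are replaced by disjoint paths that are almost geodesic, which yields the required maps between metric spheres by direct construction. The argument uses no cell-like maps and no annulus theorem, and it is the same in all dimensions.

## Introduction

Trees of manifolds, defined by Jakobsche [J], are compacta obtained as limits of iterated connected sums. Fischer [F] studied them as boundaries of right-angled Coxeter groups. The general recognition result is the following theorem of Świątkowski [Sw2], stated precisely in Section 2 as Main Theorem.

**Theorem.** *Let $X$ be a piecewise Euclidean $CAT(0)$, or piecewise hyperbolic $CAT(-1)$, pseudomanifold with finitely many shapes. Suppose that its singular links form a finite family $\mathcal M$ of closed connected PL manifolds, each occurring on a net in $X$. Then $\partial X$ is the tree of manifolds $\mathcal X(\mathcal M)$.*

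Its consequences for hyperbolic groups and Coxeter groups are derived in Section 5 of [Sw2]. Our purpose is to simplify its proof.

The proof in [Sw2] completes an argument of Davis and Januszkiewicz [DJ] showing that geodesic projections between spheres are cell-like away from the singularities. It then applies the cell-like approximation theorem, which rests on work of Moore, Armentrout, Quinn and Siebenmann and on the Poincaré conjecture. The annulus theorem is used at the singular points. A further inductive correction of the maps keeps the connected summands dense.

We replace these steps by three observations.

1. Near a nonsingular point, the distance from the base point has a bi-Lipschitz flow box whose lines are almost geodesic (Lemma 4.4). Such boxes can be patched by sliding along their lines (Lemma 4.2). This gives homeomorphisms between spheres, close to the geodesic projections.
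2. At a singular point, a small change of the distance function exhibits the connected sum by an explicit equation.
3. Density of the summands holds automatically once the approximations are close enough.

The only input from geometric topology is elementary PL theory, including Newman's theorem on the complement of a PL disk in a PL sphere.

Several ideas come from earlier work. Perturbing the inverse sequence of spheres is the strategy of [DJ], [F] and [Sw2], and the comparison of limits in Section 3 is Brown's argument [Br]. Induction over links is taken from [DJ], which was preceded by Stone's PL Cartan–Hadamard theorem [St]. Gradient-like flows for Riemannian distance functions are due to Grove and Shiohama [GS]. The patching imitates the usual proof of the covering homotopy theorem, and altering a function near a critical point is familiar from Morse theory. The main new step is the construction of the boxes.

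## 1. Trees of manifolds.

Let $\mathcal M$ be a nonempty finite family of closed connected $n$-manifolds, $n\ge1$. We assume that either all of them are oriented (*the oriented case*) or one of them is non-orientable. In the oriented case, all manifolds in the next two definitions are oriented and all homeomorphisms preserve orientation.

**Definition 1.1.** Let $N,N'$ be closed $n$-manifolds. Let $\mathcal D$ be a finite family of disjoint collared $n$-disks in $N$, each assigned a *type* in $\mathcal M$. A continuous surjection $g:N'\to N$ is a *pinch over $\mathcal D$* if:

1. $g$ is a homeomorphism over $N\setminus\bigcup_{D\in\mathcal D}\operatorname{int}D$;
2. for $D\in\mathcal D$ of type $M$, the set $g^{-1}(D)$ is homeomorphic to $M\setminus\operatorname{int}\Delta$ for a collared $n$-disk $\Delta\subset M$.

**Definition 1.2.** Let $g_i:N_{i+1}\to N_i$, $i\ge1$, be maps of closed connected $n$-manifolds. Write $g_{i,j}=g_i\cdots g_{j-1}$ and $g_{i,i}=\mathrm{id}$. This is a *weak Jakobsche sequence for $\mathcal M$* if:

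- (J1) $N_1$ is homeomorphic to a member of $\mathcal M$;
- (J2) each $g_i$ is a pinch over a family $\mathcal D_i$;
- (J3) $g_{i,j}(D')\cap\partial D=\emptyset$ whenever $i<j$, $D\in\mathcal D_i$, $D'\in\mathcal D_j$;
- (J4) for each $i$, the diameters of the sets $g_{i,j}(D)$, $D\in\mathcal D_j$, tend to $0$ as $j\to\infty$;
- (J5) for each $i$ and each $M\in\mathcal M$, the sets $g_{i,j}(D)$, with $j\ge i$ and $D\in\mathcal D_j$ of type $M$, have dense union in $N_i$.

These are the conditions of [Sw2, Definition 1.1], regrouped. By [Sw1, Corollary 3.E.4], all such sequences have homeomorphic inverse limits. This common limit is the *tree of manifolds* $\mathcal X(\mathcal M)$. We use that result only to give the notation its meaning.

## 2. $(\mathcal M,\kappa)$-pseudomanifolds and Main Theorem.

From now on the members of $\mathcal M$ are PL manifolds, none of them the standard PL sphere. They are pairwise distinct up to PL homeomorphism (orientation-preserving, in the oriented case).

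Let $\kappa\in\{0,-1\}$. An *$(\mathcal M,\kappa)$-pseudomanifold* is a polyhedral complex $X$ of piecewise constant curvature $\kappa$, with finitely many shapes, such that:

1. $X$ is $CAT(\kappa)$;
2. the link of each point is a PL $n$-sphere or is PL homeomorphic to a member of $\mathcal M$;
3. for each $M\in\mathcal M$, the set $\Lambda_M$ of points with link $M$ is a *net*, that is, all points of $X$ lie within a uniformly bounded distance of it.

In the oriented case $X$ is oriented, links are oriented as boundaries of small balls, and their identifications with members of $\mathcal M$ preserve orientation.

The complex $X$ is complete, geodesic and locally finite, hence proper. Since links are PL manifolds, each point has a punctured neighbourhood disjoint from the *singular set* $\Lambda=\bigcup_M\Lambda_M$. Thus bounded subsets of $\Lambda$ are finite.

**Main Theorem** ([Sw2]). *If $X$ is an $(\mathcal M,\kappa)$-pseudomanifold, then its visual boundary $\partial X$ is homeomorphic to $\mathcal X(\mathcal M)$.*

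## 3. Proof of Main Theorem.

Fix $o\in\Lambda$, and put $f=d(o,\cdot)$ and $S_r=f^{-1}(r)$. Closed balls are denoted $B_r(x)$. In the oriented case, spheres are oriented as boundaries of balls.

For $f(x)\ge s$, let $\mathrm{pr}_s(x)$ be the point where the geodesic $[o,x]$ meets $S_s$. The maps $\mathrm{pr}_s$ are $1$-Lipschitz, and $\partial X$ is the inverse limit of the spheres under these maps [BH, II.2.4 and II.8.5].

**Proposition 3.1.** *Let $0<s<r<t$, and suppose that $\Lambda\cap f^{-1}[s,t]\subset S_r$. Then $S_s$ and $S_t$ are closed $n$-manifolds. Given $\eta>0$ and a closed nowhere dense set $Q\subset S_s$, there is a pinch $g:S_t\to S_s$ over a family $\{D_p:p\in\Lambda\cap S_r\}$ such that:*

1. *$d(g(x),\mathrm{pr}_s(x))\le\eta$ for all $x\in S_t$;*
2. *$D_p$ has type $\operatorname{Lk}(p,X)$ and is contained in $B_\eta(\mathrm{pr}_s(p))\setminus Q$.*

The proposition is proved in Section 4. Here we deduce Main Theorem from it.

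*Construction of the sequence.*

Choose radii $0<r_1<r_2<\cdots$ outside $f(\Lambda)$, tending to infinity, with at most one element of $f(\Lambda)$ between consecutive terms. Take $r_1$ so small that $S_{r_1}$ is a copy of $\operatorname{Lk}(o,X)$. Put $N_i=S_{r_i}$, $c_i=\mathrm{pr}_{r_i}$ and $\eta_0=1$.

Suppose that pinches $g_i:N_{i+1}\to N_i$ over families $\mathcal D_i$ have been chosen for $i<j$. By uniform continuity there is $0<\eta_j\le\eta_{j-1}/2$ such that
$$
\operatorname{diam}g_{i,j}(E)\le 1/j\quad\text{whenever } i\le j,\ E\subset N_j,\ \operatorname{diam}E\le4\eta_j. \tag{3.1}
$$
Obtain $g_j$ and $\mathcal D_j$ from Proposition 3.1, with $\eta=\eta_j$ and
$$
Q=Q_j=\bigcup_{i<j}\ \bigcup_{D\in\mathcal D_i}g_{i,j}^{-1}(\partial D).
$$
To see that this is allowed, note that $Q_1$ is empty and that $Q_{j+1}$ is the preimage of $Q_j\cup\bigcup_{D\in\mathcal D_j}\partial D$, a set over which $g_j$ is a homeomorphism. By induction, each $Q_j$ is a finite union of $(n-1)$-spheres, so it is closed and nowhere dense.

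A pinch onto a connected manifold has connected domain, so all $N_i$ are connected. Conditions (J1)–(J3) hold by construction. Condition (J4) follows from (3.1), since the disks of $\mathcal D_j$ have diameter at most $2\eta_j$.

*Identification of the limit.*

Let $Z=\varprojlim(N_i,g_i)$. The projections $Z\to N_j$ are onto. For $z=(z_j)\in Z$ and $i\le j$ we have
$$
d(c_i(z_{j+1}),c_i(z_j))\le d(c_j(z_{j+1}),g_j(z_{j+1}))\le\eta_j .
$$
Hence $\Phi(z)_i=\lim_j c_i(z_j)$ exists uniformly in $z$. This defines a continuous map $\Phi:Z\to\partial X$ satisfying
$$
d(\Phi(z)_i,c_i(z_j))\le2\eta_j\qquad(i\le j). \tag{3.2}
$$

If $\Phi(z)=\Phi(z')$, then (3.2) with $i=j$ gives $d(z_j,z'_j)\le4\eta_j$. By (3.1), $d(z_i,z'_i)\le1/j$ for all $j\ge i$, so $z=z'$.

Given $\xi=(\xi_i)\in\partial X$ and $j$, choose $z\in Z$ with $z_j=\xi_j$. Then $d(\Phi(z)_i,\xi_i)\le2\eta_j$ for all $i\le j$. Thus $\Phi$ has dense image. As $Z$ is compact, $\Phi$ is a homeomorphism.

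*Density of the disks.*

Fix $M\in\mathcal M$ and $z\in Z$, and put $\xi=\Phi(z)$. Choose $p_k\in\Lambda_M$ with $d(p_k,\xi_k)$ bounded. By the $CAT(0)$ inequality, $c_i(p_k)\to\xi_i$ for each $i$.

For large $k$, the disk $D_{p_k}$ belongs to some $\mathcal D_{j(k)}$, and $j(k)\to\infty$. Choose $z^k\in Z$ whose $j(k)$-th coordinate lies in $D_{p_k}$. By (3.2) and Proposition 3.1(2),
$$
d(\Phi(z^k)_i,c_i(p_k))\le3\eta_{j(k)}\qquad(i\le j(k)).
$$
Hence $\Phi(z^k)\to\Phi(z)$, and so $z^k\to z$. In particular $z_i$, which is an arbitrary point of $N_i$, is the limit of the points $z^k_i\in g_{i,j(k)}(D_{p_k})$. This is (J5).

Therefore $\partial X\cong Z\cong\mathcal X(\mathcal M)$. ∎

## 4. Proof of Proposition 3.1.

We first prove four lemmas, which will be applied both to $X$ and to its iterated links.

*Preparations.*

Let $Y$ be a connected, locally finite $CAT(\kappa)$ polyhedral complex of piecewise constant curvature $\kappa\in\{-1,0,1\}$, with finitely many shapes. Fix $o\in Y$ and put $f=d(o,\cdot)$. Let $Y^\circ$ be the set $\{f>0\}$ if $\kappa\le0$, and the set $\{0<f<\pi\}$ if $\kappa=1$. We use the following standard facts.

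- (F1) The link $L$ of a point $p$ is a finite piecewise spherical $CAT(1)$ complex. Small balls $B_\varepsilon(p)$, called *cone neighbourhoods*, are isometric to balls about the vertex of the $\kappa$-cone over $L$ [BH, I.7.39 and II.5.2]. Polar coordinates $(\rho,w)$, $w\in L$, therefore identify them with balls in the Euclidean cone $C_0(L)$. The bi-Lipschitz constant of this identification tends to $1$ as $\varepsilon\to0$.
- (F2) The angle $\angle_x(y,y')$ is upper semicontinuous in $x$. Along a unit speed geodesic issuing from $x$, the right derivative of $d(y,\cdot)$ is minus the cosine of its angle with $[x,y]$. Here $y,y'\ne x$, and these points are within distance less than $\pi$ of $x$ if $\kappa=1$ [BH, II.3.3 and II.3.6].
- (F3) In a closed PL $n$-manifold, links are PL spheres and closed vertex stars are PL disks. The closure of the complement of a PL $n$-disk in a PL $n$-sphere is a PL disk [RS, Chapter 2 and Corollary 3.13].
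- (F4) PL homeomorphisms of compact polyhedra are bi-Lipschitz. (Spherical simplices are identified with flat ones by central projection.) The cone over a bi-Lipschitz homeomorphism of compact spaces is bi-Lipschitz, also after multiplying the radius by a positive Lipschitz function of the direction. A map on a geodesic space is $C$-Lipschitz if it is so on each member of a finite closed cover.

For $p\in Y^\circ$ with link $L$, let $v\in L$ be the direction of $[p,o]$, and put
$$
\alpha(w)=\min\{\pi,d_L(v,w)\},\qquad h(\rho,w)=-\rho\cos\alpha(w).
$$

**Lemma 4.1.** *The Lipschitz constant of $f-h$ on $B_\varepsilon(p)$ tends to $0$ as $\varepsilon\to0$.*

**Proof:** Fix $q\ne p$ on $[p,o]$ inside a cone neighbourhood of $p$, and put $f_q=d(q,\cdot)$. By (F2), the right derivative of $f-f_q$ along any unit speed geodesic issuing from $x$ has absolute value at most $\angle_x(o,q)$. This angle tends to $0$ as $x\to p$. Small balls are convex, so the assertion holds for $f-f_q$.

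The map $P(\rho,w)=(\rho\sin\alpha(w),-\rho\cos\alpha(w))\in\mathbb R^2$ is Lipschitz, and $h$ is its second coordinate. By the definition of the cone metric, $f_q=\beta\circ P$ near $p$, where $\beta$ is the distance from $P(q)$ in the model plane of curvature $\kappa$, written in normal coordinates. The function $\beta$ is smooth near $0$, with gradient $(0,1)$ at $0$. So the assertion also holds for $f_q-h$. ∎

*Boxes and product structures.*

Let $0<\lambda<1$. A path $\gamma$ is *$\lambda$-steep* (for $f$) if
$$
f(\gamma(t'))-f(\gamma(t))\ge\lambda\,d(\gamma(t),\gamma(t'))\qquad\text{for all }t\le t'.
$$
By the triangle inequality, a concatenation of $\lambda$-steep paths is $\lambda$-steep.

A *$\lambda$-box* is an open subset of $Y$ with a bi-Lipschitz parametrization by an open Euclidean cube, such that the upward vertical segments are $\lambda$-steep. A point is *noncritical* if it lies in a $\lambda$-box for every $\lambda<1$.

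**Lemma 4.2.** *Let $F:Y\to\mathbb R$ be such that $F-f$ is $\frac12$-Lipschitz, and let $\frac34<\lambda<1$. Suppose that all points of $A=F^{-1}[a,b]$ are noncritical. Then $F^{-1}(a)$ is a closed manifold, and there is a bi-Lipschitz homeomorphism*
$$
F^{-1}(a)\times[a,b]\to A,\qquad (x,t)\mapsto G_t(x),
$$
*such that $G_a=\mathrm{id}$, $F(G_t(x))=t$, and every track $t\mapsto G_t(x)$ is $\lambda$-steep.*

**Proof:** It suffices to find homeomorphisms $G_t:F^{-1}(a)\to F^{-1}(t)$, bi-Lipschitz uniformly in $t$, with $G_a=\mathrm{id}$ and with $\lambda$-steep tracks. Indeed, the tracks are then $(\lambda-\frac12)^{-1}$-Lipschitz. Since $F$ is Lipschitz too, the triangle inequality shows that $(x,t)\mapsto G_t(x)$ is bi-Lipschitz. Note also that such families over consecutive intervals can be concatenated.

The set $A$ is closed and bounded, hence compact. Choose $\lambda$-boxes $U_1,\dots,U_m$ and Lipschitz functions $\phi_k\ge0$ on $Y$, with compact support in $U_k$, whose sum is positive on $A$. Scale them so that their Lipschitz constants add up to at most $\frac14$. After subdividing $[a,b]$, we may assume that $\sum_k\phi_k\ge b-a$ on $A$.

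Fix $t\in[a,b]$. For $0\le k\le m$ put
$$
F_k=\max\{F-a-\phi_1-\dots-\phi_k,\ F-t\},\qquad H_k=F_k^{-1}(0).
$$
Then $H_k\subset A$, $H_0=F^{-1}(a)$ and $H_m=F^{-1}(t)$.

Each $F_k-f$ is $\frac34$-Lipschitz. So $F_k$ is $2$-Lipschitz, and along a vertical segment of a box it increases by at least $\lambda-\frac34$ times the distance. Consequently, in each box, $H_k$ is the graph of a Lipschitz function over an open subset of the base, with constant independent of $t$. In particular $H_0$ is a closed manifold.

On a vertical segment of $U_k$, the increasing functions $F_{k-1}\ge F_k$ agree near both ends. Thus either neither vanishes, or each vanishes once and the zero of $F_k$ is not below that of $F_{k-1}$. Sliding upwards in $U_k$, and fixing all other points, therefore gives a bijection $H_{k-1}\to H_k$.

This bijection is bi-Lipschitz uniformly in $t$. Inside $U_k$ it is the vertical map between two Lipschitz graphs. It is the identity off $\operatorname{supp}\phi_k$, which is compact and at positive distance from $Y\setminus U_k$. Let $G_t$ be the composition of the $m$ slides.

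For $t=b$, the slides carry a point $x$ along a concatenation $\gamma_x$ of upward vertical segments, which is $\lambda$-steep. For smaller $t$, the formula for $F_k$ shows that $x$ follows the same path until $F$ reaches $t$, and is fixed from then on. So $G_t(x)$ is the point of $\gamma_x$ at level $t$, and the tracks are $\lambda$-steep. ∎

A *Lipschitz disk* is a metric space bi-Lipschitz homeomorphic to a closed Euclidean ball.

**Lemma 4.3.** *Let $L$ be a closed connected PL $n$-manifold, $n\ge1$, with a piecewise spherical $CAT(1)$ metric. Let $v\in L$ and $\alpha=\min\{\pi,d(v,\cdot)\}$. Suppose that all points with $0<\alpha<\pi$ are noncritical for $d(v,\cdot)$. Then for $0<\theta<\pi$ the set $\{\alpha\le\theta\}$ is a collared Lipschitz $n$-disk with boundary $\{\alpha=\theta\}$. If $L$ is a PL sphere, the same holds for $\{\alpha\ge\theta\}$.*

**Proof:** Subdivide $L$ so that $v$ is a vertex whose closed star $T$ lies in the interior of a cone neighbourhood. In polar coordinates at $v$, the boundary of $T$ is the graph of a positive Lipschitz function of the direction. Hence a bi-Lipschitz homeomorphism of $L$, supported in this neighbourhood and piecewise linear on each radius, takes $T$ onto a small ball about $v$. By (F3) and (F4), the sets in question are Lipschitz disks for one small value of $\theta$.

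Any two values $\theta,\theta'$ lie in the interior of an interval $[a,b]\subset(0,\pi)$. By Lemma 4.2, $\alpha^{-1}[a,b]$ is a bi-Lipschitz product, which provides the collars. A PL homeomorphism of $[a,b]$ fixing the ends and taking $\theta$ to $\theta'$ induces a bi-Lipschitz homeomorphism of $L$. It carries the sets for $\theta$ onto those for $\theta'$. ∎

*Existence of boxes.*

**Lemma 4.4.** *If the link $L$ of $p\in Y^\circ$ is a PL $n$-sphere, then $p$ is noncritical.*

**Proof:** We use induction on $n$, for all $Y$ and $o$ at once. Given $\frac34<\mu<1$, we construct a bi-Lipschitz homeomorphism $\Psi:\mathbb R^{n+1}\to C_0(L)$ that takes $0$ to the vertex and upward vertical lines to paths that are $\mu$-steep for $h$. This suffices: for $\lambda<\mu$, the image of a small cube about $0$ is then a $\lambda$-box, by (F1) and Lemma 4.1.

If $n=0$, then $h:C_0(L)\to\mathbb R$ is an isometry, and we take its inverse.

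Let $n\ge1$. Links in $L$ are PL $(n-1)$-spheres, so by induction Lemmas 4.2 and 4.3 apply to $L$ with base point $v$. Choose $\delta\in(0,\pi/2)$ with $\cos\delta>\mu$. Write points of the unit sphere $\mathbb S^n$ as $(u,\theta)$, where $u\in\mathbb S^{n-1}$ and $\theta\in[0,\pi]$ is the angle from the downward vertical. There is a bi-Lipschitz homeomorphism $\psi:\mathbb S^n\to L$ such that:

- (a) on the band $\delta\le\theta\le\pi-\delta$ we have $\alpha(\psi(u,\theta))=\theta$, and the paths $\theta\mapsto\psi(u,\theta)$ are $1/\mu$-Lipschitz;
- (b) $\psi$ maps the caps $\{\theta\le\delta\}$ and $\{\theta\ge\pi-\delta\}$ onto $\{\alpha\le\delta\}$ and $\{\alpha\ge\pi-\delta\}$, respectively.

Indeed, Lemma 4.3 gives a bi-Lipschitz identification of $\{\alpha=\delta\}$ with $\mathbb S^{n-1}$, and Lemma 4.2 then defines $\psi$ on the band. The two remaining parts of $L$ are Lipschitz disks by Lemma 4.3, so $\psi$ extends over the caps by coning. The result is bi-Lipschitz by (F4).

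On the caps we know only that $\psi$ has some Lipschitz constant $C$. We compensate by making the radial motion fast there. Choose $K>0$ with
$$
\cos\delta-C/K\ \ge\ \mu\,(1+C/K).
$$
Let $\tau(\theta)$ be the distance from $\theta$ to $[\delta,\pi-\delta]$, and define
$$
\Psi\big(R\cdot(u,\theta)\big)=\big(R\,e^{K\tau(\theta)},\ \psi(u,\theta)\big),\qquad R\ge0.
$$
This is a bi-Lipschitz homeomorphism by (F4).

An upward vertical line at distance $\ell>0$ from the axis is mapped to the path
$$
\rho(\theta)=\frac{\ell\,e^{K\tau(\theta)}}{\sin\theta},\qquad w(\theta)=\psi(u,\theta),\qquad 0<\theta<\pi .
$$
This path is locally Lipschitz. Its speed is $\sigma=(\dot\rho^2+\rho^2|\dot w|^2)^{1/2}$ almost everywhere, where $|\dot w|$ is the metric speed in $L$. It is enough to check that $\dot h\ge\mu\sigma$ almost everywhere.

On the band, (a) gives $h=-\ell\cot\theta$ and $|\dot w|\le1/\mu$. Hence
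$$
\dot h=\ell/\sin^2\theta=(\dot\rho^2+\rho^2)^{1/2}\ge\mu\sigma .
$$

On the caps, $\dot\rho/\rho=K\dot\tau-\cot\theta$. This is at most $-K$ for $\theta<\delta$ and at least $K$ for $\theta>\pi-\delta$. In both cases $\rho|\dot w|\le(C/K)|\dot\rho|$, and (b) gives $-\dot\rho\cos\alpha\ge|\dot\rho|\cos\delta$. Since $|\dot\alpha|\le|\dot w|$, we get
$$
\dot h=-\dot\rho\cos\alpha+\rho\,\dot\alpha\sin\alpha\ \ge\ (\cos\delta-C/K)|\dot\rho|\ \ge\ \mu(1+C/K)|\dot\rho|\ \ge\ \mu\sigma .
$$

The image of the axis is $\mu$-steep by continuity. ∎

**Remark.** By Lemma 4.4, the noncriticality hypothesis of Lemma 4.3 always holds. So all closed balls of radius in $(0,\pi)$ in such an $L$ are collared disks. The appendix of [Sw2], in its discussion of [DJ, Lemma (3b.1)], proves this for radii less than $\pi/2$ and leaves the other radii open.

*Crossing a singular level.*

We now prove Proposition 3.1. Take $Y=X$. By Lemma 4.4, all points of $X\setminus\Lambda$ are noncritical.

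Let $\frac34<\lambda<1$. Let $\varepsilon>0$ be so small that $4\varepsilon<\min\{r-s,t-r\}$ and that the balls $B_{3\varepsilon}(p)$, $p\in\Lambda\cap S_r$, are disjoint cone neighbourhoods. By Lemma 4.1 we may also assume that $f-h$ is $\frac1{16}$-Lipschitz on each of them.

Let $\chi(\rho)$ equal $1$ for $\rho\le2\varepsilon$ and decrease linearly to $0$ at $\rho=3\varepsilon$. Put $F_\pm=f$ outside these balls, and inside each of them put
$$
F_\pm=f-\chi(\rho)\,(f-r-h)\mp\tfrac14\max\{\varepsilon-\rho,0\}.
$$
Since $f-r-h$ vanishes at $p$, each of the two correction terms is $\frac14$-Lipschitz. So $F_\pm-f$ is $\frac12$-Lipschitz on $X$.

On the balls we have $|F_\pm-r|<4\varepsilon$, whence $F_+^{-1}(t)=S_t$ and $F_-^{-1}(s)=S_s$. Moreover $F_+(p)<r<F_-(p)$, so the sets $F_+^{-1}[r,t]$ and $F_-^{-1}[s,r]$ miss $\Lambda$. Put $H_\pm=F_\pm^{-1}(r)$. Lemma 4.2 gives homeomorphisms of closed $n$-manifolds
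$$
G_+:S_t\to H_+,\qquad G_-:H_-\to S_s,
$$
which move points backwards along $\lambda$-steep paths.

The manifolds $H_+$ and $H_-$ coincide outside the balls $B_\varepsilon(p)$. Fix $p\in\Lambda\cap S_r$, with link $L$. By Lemmas 4.3 and 4.4, $\Delta=\{\alpha\le\pi/2\}$ is a collared $n$-disk in $L$. In the shell $\varepsilon\le\rho\le2\varepsilon$, both $H_+$ and $H_-$ equal the cylinder $[\varepsilon,2\varepsilon]\times\partial\Delta$. For $\rho\le\varepsilon$, the equation of $H_\pm$ is
$$
\rho\,\big(1\mp4\cos\alpha(w)\big)=\varepsilon .
$$
Thus, with $E_\pm(p)=H_\pm\cap B_\varepsilon(p)$, the radial projection $(\rho,w)\mapsto w$ gives homeomorphisms
$$
E_-(p)\cong\Delta,\qquad E_+(p)\cong L\setminus\operatorname{int}\Delta .
$$
Also, $V_p=H_-\cap\{\rho<2\varepsilon\}$ is a copy of $\mathbb R^n$ in which $E_-(p)$ is the unit ball.

Map $H_+$ to $H_-$ by the identity outside the sets $E_+(p)$. On $E_+(p)$, send the lines of a boundary collar to the radii of the disk $E_-(p)$, fixing the boundary, and send the rest to the centre. Follow this by a homeomorphism of $H_-$, compactly supported in the sets $V_p$, that moves each $E_-(p)$ into the nonempty open set $V_p\setminus G_-^{-1}(Q)$. The result is a pinch $g_0:H_+\to H_-$ that moves points by at most $4\varepsilon$. Put
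$$
g=G_-\,g_0\,G_+,\qquad D_p=G_-\,g_0(E_+(p)).
$$
Then $g$ is a pinch over the disks $D_p$, which miss $Q$ and have the required types.

In the oriented case, orient each level set as the boundary of its sublevel set. The maps $G_\pm$ preserve orientation because they come from product structures. So does $g_0$ off the sets $E_+(p)$, because $F_+=F_-$ outside the $\varepsilon$-balls and compactly supported homeomorphisms of $\mathbb R^n$ preserve orientation. Finally, $F_+$ increases with $\rho$ near the interior of $E_+(p)$. Hence the radial projection $E_+(p)\to L$ preserves orientation.

It remains to compare $g$ with $\mathrm{pr}_s$. For $x\in S_t$ and $y\in D_p$, steepness gives
$$
d(x,g(x))\le\frac{t-s+8\varepsilon}{\lambda},\qquad d(p,y)\le\frac{r-s+4\varepsilon}{\lambda}. \tag{4.1}
$$
On the compact space $f^{-1}[s,t]\times S_s$ consider the continuous function
$$
e(x,y)=d(x,y)-\big(f(x)-s\big)\ge0 .
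$$
By uniqueness of geodesics, it vanishes only when $y=\mathrm{pr}_s(x)$. So there is $\zeta>0$ such that $e(x,y)\le\zeta$ implies $d(y,\mathrm{pr}_s(x))\le\eta$.

For $\varepsilon$ small and $\lambda$ close to $1$, (4.1) gives $e(x,g(x))\le\zeta$ for all $x\in S_t$ and $e(p,y)\le\zeta$ for all $y\in D_p$. This proves Proposition 3.1, and with it Main Theorem. ∎

## References

Statement numbers in [Sw1] and [Sw2] refer to the arXiv versions.

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Grundlehren Math. Wiss. 319, Springer, 1999.

[Br] M. Brown, *Some applications of an approximation theorem for inverse limits*, Proc. Amer. Math. Soc. 11 (1960), 478–481.

[DJ] M. Davis, T. Januszkiewicz, *Hyperbolization of polyhedra*, J. Differential Geom. 34 (1991), 347–388.

[F] H. Fischer, *Boundaries of right-angled Coxeter groups with manifold nerves*, Topology 42 (2003), 423–446.

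[GS] K. Grove, K. Shiohama, *A generalized sphere theorem*, Ann. of Math. 106 (1977), 201–211.

[J] W. Jakobsche, *Homogeneous cohomology manifolds which are inverse limits*, Fund. Math. 137 (1991), 81–95.

[RS] C. Rourke, B. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.

[St] D. Stone, *Geodesics in piecewise linear manifolds*, Trans. Amer. Math. Soc. 215 (1976), 1–44.

[Sw1] J. Świątkowski, *Trees of metric compacta and trees of manifolds*, Geom. Topol. 24 (2020), 533–592; arXiv:1304.5064.

[Sw2] J. Świątkowski, *Trees of manifolds as boundaries of spaces and groups*, Geom. Topol. 24 (2020), 593–622; arXiv:1304.5067.
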